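\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Bes}{\widetilde{L}^2_v(B^{1/2}_{2,1})}

\begin{document}

\title[A short proof for the non-cutoff Kac equation]
{A short proof of existence and smoothing for the inhomogeneous non-cutoff Kac equation\\ in critical Besov space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Li, Xu and Xu proved that a small perturbation of the Maxwellian in the critical Besov space generates a solution of the inhomogeneous non-cutoff Kac equation which is of Gelfand-Shilov class in velocity and of Gevrey class in position. We give a short self-contained proof of their theorem, with a better Gelfand-Shilov index. Existence and smoothing are obtained together, from one contraction for the exponentially weighted Fourier-Hermite coefficients. No pseudo-differential or paradifferential calculus is used.
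\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is Kac's model of a dilute gas on the line,
\[
\partial_tf+v\partial_xf=K(f,f),\qquad t>0,\quad (x,v)\in\R^2 .
\]
Collisions rotate the pair of velocities, $v'+iv_*'=e^{i\theta}(v+iv_*)$, and
\[
K(f,g)(v)=\int_{|\theta|\le\frac\pi4}\beta(\theta)\int_\R\big(f(v_*')g(v')-f(v_*)g(v)\big)\,dv_*\,d\theta ,
\]
with a principal value at $\theta=0$. The cross section is
\begin{equation}\label{beta}
\beta(\theta)=\frac{|\cos\frac\theta2|}{|\sin\frac\theta2|^{1+2s}},\qquad 0<s<1 .
\end{equation}
We shall only use that $\beta$ is even and comparable to $|\theta|^{-1-2s}$.

Let $\mu(v)=(2\pi)^{-1/2}e^{-v^2/2}$. For $f=\mu+\sqrt\mu\,g$ the Cauchy problem takes the form
\begin{equation}\label{kac}
\partial_tg+v\partial_xg+\cK g=\Gamma(g,g),\qquad g|_{t=0}=g_0,
\end{equation}
where
\[
\Gamma(f,g)=\mu^{-1/2}K(\sqrt\mu f,\sqrt\mu g),\qquad \cK g=-\Gamma(\sqrt\mu,g)-\Gamma(g,\sqrt\mu).
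\]
We write $\cH=-\partial_v^2+v^2/4$ for the harmonic oscillator.

That grazing collisions regularize solutions of the Kac equation goes back to Desvillettes \cite{D}. Lerner, Morimoto, Pravda-Starov and Xu showed that $\cK$ behaves like $\cH^s$ \cite{LMPX1}. In \cite{LMPX2} they solved \eqref{kac} for small data in $H^1_xL^2_v$ and obtained Gelfand-Shilov regularity in $v$ and Gevrey regularity in $x$, both of index $1+\frac1{2s}$. Following work on the Boltzmann equation in critical spaces \cite{DLX,MS}, Cao, Li, Xu and Xu \cite{CLXX} treated data in $\Bes$ and lowered the velocity index to $\frac{3s+1}{2s(s+1)}$. More recently, Cai, Cao and Xu \cite{CCX} reached the index $\max\{1,\frac1{2s}\}$ in both variables, for data in $H^r_xL^2_v$ with $r>\frac12$. Their argument starts from the solutions and the regularity provided by \cite{LMPX2,CLXX}.

The proof in \cite{CLXX} has several layers. It takes from \cite{LMPX2} bounds on the individual Hermite coefficients of $\Gamma$, which rest on Stirling's formula, and a hypoelliptic estimate, which rests on the Weyl calculus. It constructs the solution by Bony's decomposition and several regularizations, and then goes through the iteration again with regularized exponential weights. Our aim is a direct proof that needs none of these steps. The norms below are defined in Section \ref{S2}, and weak solutions in Section \ref{S5-2}.

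\begin{theorem}[{\bf Main Theorem}]\label{main}
Assume \eqref{beta}, let $0<T<\infty$, and put
\[
\sigma=\frac{4s+1}{2s(2s+1)},\qquad \sigma_0=\frac{3s+1}{2s(s+1)} .
\]
There are $c_0>1$, depending only on $s$, and $\varepsilon_0>0$, $C>1$, depending only on $s$ and $T$, with the following property. If $\|g_0\|_{\Bes}\le\varepsilon_0$, then \eqref{kac} has a weak solution $g$ such that
\begin{equation}\label{energy}
\|g\|_{\widetilde L^\infty_T\Bes}+\|\cH^{s/2}g\|_{\widetilde L^2_T\Bes}\le c_0e^T\|g_0\|_{\Bes}.
\end{equation}
The solution is smooth for $0<t\le T$, and for these $t$ and all integers $k,l,q\ge0$,
\begin{equation}\label{smooth}
\|v^k\partial_v^l\partial_x^qg(t)\|_{\Bes}\le
\frac{C^{k+l+q+1}}{t^{\sigma(k+l)+\frac{2s+1}{2s}q}}\,(k!\,l!)^{\sigma}(q!)^{\frac{2s+1}{2s}}\|g_0\|_{\Bes}.
\end{equation}
In particular, for every $\delta>0$ there is $C_\delta>1$ such that
\begin{equation}\label{smooth0}
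\|v^k\partial_v^l\partial_x^qg(t)\|_{\Bes}\le
\frac{C_\delta^{k+l+q+1}}{t^{\sigma_0(k+l+2)+\frac{2s+1}{2s}q+\delta}}\,(k!\,l!)^{\sigma_0}(q!)^{\frac{2s+1}{2s}}\|g_0\|_{\Bes}.
\end{equation}
\end{theorem}

\begin{remark}
(1) The statement with \eqref{energy} and \eqref{smooth0} is \cite[Theorem 1.1]{CLXX}. Estimate \eqref{smooth} is stronger: $\sigma<\sigma_0$, and there is no extra factor $t^{-2\sigma_0-\delta}$.

(2) If $s>\frac{1+\sqrt5}4$, then $\sigma<1$, and the solution is ultra-analytic in $v$. For smaller $s$ in the velocity variable, and for all $s$ in the position variable, the indices of \cite{CCX} for subcritical data are better than ours. We do not recover them.
\end{remark}

Three observations make the proof short. First, the binomial theorem bounds the coefficients of $\Gamma$ in $\ell^2$, and no bound on individual coefficients is needed. Second, at a fixed frequency in $x$, the hypoelliptic gain follows from the commutator of two explicit band matrices. Third, conjugation by a suitable exponential weight changes the linear equation only by a small bounded perturbation, so the weighted unknown can be constructed directly.

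Several ingredients are borrowed. The formula for $\Gamma$ in the Hermite basis and its combination with subadditive weights are from \cite{LMPX2}. Our matrix $M$ is a discrete counterpart of the multiplier of that paper, and a truncated form of the cross term of hypocoercivity \cite{V}. Taking the time norms before the frequency norm is an idea of Duan, Liu, Sakamoto and Strain \cite{DLSS}. For the Navier-Stokes equations, exponential weights were used by Foias and Temam \cite{FT}, and a fixed point for the weighted unknown by Lemari\'e-Rieusset \cite{LR}. The convolution algebra of Lemma \ref{algebra} goes back to Beurling \cite{Be}. Every estimate specific to the Kac equation is proved here.

Section \ref{S2} introduces the norms and estimates the collision operator. Section \ref{S3} constructs the solution, and Section \ref{S4} deduces Theorem \ref{main}. The Appendix verifies the classical facts that we use. Constants implied by $\lesssim$ and $\approx$ depend only on $s$, unless stated otherwise.

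\section{Analysis of the Kac collision operator}\label{S2}

A hat denotes the Fourier transform in $x$, with dual variable $\xi$. Let $\Delta_p=\varphi_p(D_x)$, $p\ge-1$, be the usual dyadic blocks. Thus $0\le\varphi_p\le1$ and $\sum_p\varphi_p=1$; each $\varphi_p$ vanishes for $|\xi|>\frac832^p$, and also for $|\xi|<\frac342^p$ when $p\ge0$. The norms in Theorem \ref{main} are
\[
\|g\|_{\Bes}=\sum_{p\ge-1}2^{p/2}\|\Delta_pg\|_{L^2_{x,v}},\qquad
\|g\|_{\widetilde L^r_T\Bes}=\sum_{p\ge-1}2^{p/2}\|\Delta_pg\|_{L^r(0,T;L^2_{x,v})}.
\]
It is convenient to replace dyadic shells by tails. For a function $F$ of $\xi$, set
\[
\|F\|_{\cB}=\sum_{j\in\mathbb Z}2^{j/2}\|F\|_{L^2(\Omega_j)},\qquad \Omega_j=\{\xi\in\R:1+|\xi|\ge2^j\}.
\]
This norm is monotone in $|F|$. The next lemma, proved in Section \ref{S5-3}, replaces the paraproduct estimates.

\begin{lemma}\label{algebra}
We have $\cB\subset L^1\cap L^2$ and
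\[
\|F\|_\cB\approx\sum_{p\ge-1}2^{p/2}\|\varphi_pF\|_{L^2},\qquad \|F*G\|_\cB\le4\|F\|_\cB\|G\|_\cB .
\]
\end{lemma}

We identify a function $u$ of $v$ with the sequence $(u_n)_{n\ge0}$ of its coefficients in the Hermite basis $(e_n)$ of Section \ref{S5-1}, and put
\[
\|u\|_r^2=\sum_{n\ge0}(n+1)^r|u_n|^2 .
\]
Then $\|u\|_0=\|u\|_{L^2_v}$, $\|\cH^{s/2}u\|_0\le\|u\|_s$, and
\begin{equation}\label{v}
(vu)_n=\sqrt n\,u_{n-1}+\sqrt{n+1}\,u_{n+1}.
\end{equation}
Terms with a negative index are always omitted. As recalled in Section \ref{S5-2},
\begin{equation}\label{hermite}
\Gamma(f,g)_n=\sum_{k+l=n}\alpha_{k,l}f_kg_l,\qquad (\cK u)_n=\lambda_nu_n,\qquad \lambda_n=-\alpha_{0,n}-\alpha_{n,0},
\end{equation}
where $\alpha_{k,l}=0$ for odd $k$, while for even $k$
\begin{equation}\label{alpha}
\alpha_{k,l}=\binom{k+l}{k}^{1/2}\int_{|\theta|\le\frac\pi4}\beta(\theta)\big(\sin^k\theta\cos^l\theta-\delta_{k,0}\big)\,d\theta .
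\end{equation}

\begin{lemma}\label{coeff}
For all $n\ge0$,
\[
\sum_{k+l=n}\alpha_{k,l}^2\lesssim n^{2s},\qquad 1+\lambda_n\approx(n+1)^s .
\]
\end{lemma}

\begin{proof}
The substitution $y=\sqrt n\,\theta$ shows that
\[
J_n:=\int_{|\theta|\le\frac\pi4}\beta(\theta)\min\{1,n\theta^2\}\,d\theta\approx n^s .
\]
We have $0\le1-\cos^n\theta\le\min\{1,n\theta^2\}$. Moreover,
\[
\sum_{2\le k\le n}\binom nk\sin^{2k}\theta\cos^{2(n-k)}\theta\le\min\Big\{1,\binom n2\sin^4\theta\Big\}\le\min\{1,n\theta^2\}^2,
\]
because the sum is the probability of at least two successes in $n$ independent trials, each of probability $\sin^2\theta$. Minkowski's inequality in \eqref{alpha} gives $(\sum_{k+l=n}\alpha_{k,l}^2)^{1/2}\le\sqrt2J_n$. This is the first claim, and it implies $\lambda_n\lesssim n^s$.

Clearly $\lambda_0,\lambda_1\ge0$. For $n\ge2$, use $\sin^n\theta\le\sin^2\theta$ and $2^{-1/2}\le\cos\theta\le e^{-\theta^2/2}$ to get
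\[
\lambda_n\ge\int_{|\theta|\le\frac\pi4}\beta(\theta)\cos^2\theta\,(1-\cos^{n-2}\theta)\,d\theta\gtrsim J_{n-2}.\qedhere
\]
\end{proof}

\begin{corollary}\label{bilinear}
For $r\ge0$, with a constant depending on $r$ and $s$,
\[
\Big\|\Big(\sum_{k+l=n}|\alpha_{k,l}f_kg_l|\Big)_{n\ge0}\Big\|_{r-2s}\lesssim\|f\|_r\|g\|_0+\|f\|_0\|g\|_r .
\]
\end{corollary}

\begin{proof}
By Cauchy-Schwarz and Lemma \ref{coeff}, the square of the left side is at most a constant times $\sum_{k,l}(k+l+1)^r|f_k|^2|g_l|^2$. Now use $(k+l+1)^r\le2^r((k+1)^r+(l+1)^r)$.
\end{proof}

\section{Local existence of a weak solution}\label{S3}

In Fourier-Hermite variables, \eqref{kac} reads
\begin{equation}\label{system}
\partial_t\hat g_n+i\xi(v\hat g)_n+\lambda_n\hat g_n=\frac1{2\pi}\sum_{k+l=n}\alpha_{k,l}\,\hat g_k*\hat g_l,\qquad \hat g|_{t=0}=\widehat{g_0}.
\end{equation}
Define the exponents
\[
a=\frac1{2\sigma}=\frac{s(2s+1)}{4s+1},\qquad b=\frac{2s}{2s+1},
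\]
which satisfy $0<a<s$, $0<b<1$ and $\frac ab+a=s+\frac12$. We use two weights,
\[
\omega_n(\xi)=\max\{n^a,|\xi|^b\},\qquad \rho_n(\xi)=(n+1)^s+|\xi|^b .
\]
The first measures the smoothing and the second the dissipation. At a fixed frequency $\xi$, put
\[
\|u\|_\pm^2=\sum_{n\ge0}\rho_n^{\pm1}|u_n|^2,
\]
and, for sequences depending on $t\in[0,T]$,
\[
[u]=\sup_{0\le t\le T}\|u\|_0+\Big(\int_0^T\|u\|_+^2\,dt\Big)^{1/2},\qquad [f]_*=\Big(\int_0^T\|f\|_-^2\,dt\Big)^{1/2}.
\]
For a family $h=(h_n(t,\xi))$, the quantity $[h]$ is a function of $\xi$. Let $X$ be the space of measurable families, continuous in $t$ for almost every $\xi$, such that
\[
\|h\|_X=\big\|[h]\big\|_\cB<\infty .
\]
It is a Banach space, since an absolutely convergent series in $X$ converges in the norm $[\,\cdot\,]$ for almost every $\xi$.

\begin{theorem}[{\bf Local existence with a weight}]\label{existence}
Let $0<T<\infty$. There are $0<c\le1/T$ and $\varepsilon_0>0$ such that, if $\|g_0\|_{\Bes}\le\varepsilon_0$, then \eqref{kac} has a weak solution of the form
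\begin{equation}\label{ansatz}
\hat g_n(t,\xi)=e^{t-ct\omega_n(\xi)}h_n(t,\xi),\qquad\text{with}\quad \|h\|_X\lesssim\|g_0\|_{\Bes}.
\end{equation}
\end{theorem}

The theorem rests on the following linear result, in which no exponential weight appears.

\begin{proposition}[{\bf The linear equation at one frequency}]\label{linear}
Let $\xi\in\R$, $u^0\in\ell^2$ and $[f]_*<\infty$. There is exactly one $u\in L^2(0,T;\ell^2)$ with absolutely continuous components which solves, componentwise,
\begin{equation}\label{lin}
\partial_tu+i\xi vu+(1+\cK)u=f,\qquad u(0)=u^0 .
\end{equation}
It satisfies
\begin{equation}\label{linest}
[u]\le C_0\big(\|u^0\|_0+[f]_*\big),
\end{equation}
where $C_0\ge1$ depends only on $s$. If the data depend measurably on $\xi$, so does $u$.
\end{proposition}

\subsection{The nonlinear equation}
We first deduce Theorem \ref{existence} from Proposition \ref{linear}. Take $c=\frac1{4C_0(1+4T)}$, and set $d_n=\omega_n-\omega_{n-1}$ for $n\ge1$. The substitution \eqref{ansatz} turns \eqref{system} into
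\begin{equation}\label{conj}
\partial_th+i\xi vh+(1+\cK)h=Eh+Q(h,h),\qquad h(0)=\widehat{g_0},
\end{equation}
where
\begin{align*}
(Eh)_n&=c\,\omega_nh_n+i\xi\sqrt n\,(1-e^{ctd_n})h_{n-1}+i\xi\sqrt{n+1}\,(1-e^{-ctd_{n+1}})h_{n+1},\\
Q(f,h)_n&=\frac{e^t}{2\pi}\sum_{k+l=n}\alpha_{k,l}\int_\R e^{ct(\omega_n(\xi)-\omega_k(\xi-\eta)-\omega_l(\eta))}f_k(t,\xi-\eta)\,h_l(t,\eta)\,d\eta .
\end{align*}

\begin{lemma}\label{EQ}
There is $C_1$, depending only on $s$, such that for $f,h\in X$ and almost every $\xi$,
\[
[Eh]_*\le\frac1{4C_0}[h],\qquad [Q(f,h)]_*\le C_1e^T\,[f]*[h].
\]
\end{lemma}

\begin{proof}
We have $0\le d_n\le n^a-(n-1)^a\le n^{a-1}\le1$. Also $d_n=0$ unless $|\xi|^b<n^a$, which is the reason for using a maximum in $\omega_n$. Hence
\[
|\xi|\sqrt n\,d_n\le n^{\frac ab+a-\frac12}=n^s\le\sqrt{\rho_{n-1}\rho_n}.
\]
Since $cT\le1$, we have $|1-e^{\pm ctd_n}|\le2cTd_n$. Together with $\omega_n\le\rho_n$, this gives
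\[
\rho_n^{-1/2}|(Eh)_n|\le c\rho_n^{1/2}|h_n|+2cT\big(\rho_{n-1}^{1/2}|h_{n-1}|+\rho_{n+1}^{1/2}|h_{n+1}|\big).
\]
Thus $\|Eh\|_-\le c(1+4T)\|h\|_+$, and the first bound follows.

Since $a,b<1$, we have $\omega_{k+l}(\xi)\le\omega_k(\xi-\eta)+\omega_l(\eta)$. The exponential under the integral in $Q$ is therefore at most $1$. By $\|\cdot\|_-\le\|\cdot\|_{-s}$, Minkowski's inequality and Corollary \ref{bilinear} with $r=s$,
\[
\|Q(f,h)(t,\xi)\|_-\lesssim e^T\int_\R\Big(\|f(t,\xi-\eta)\|_s\|h(t,\eta)\|_0+\|f(t,\xi-\eta)\|_0\|h(t,\eta)\|_s\Big)d\eta .
\]
Take the $L^2(0,T)$ norm inside the integral. In each product, bound the factor $\|\cdot\|_0$ by its supremum in $t$, and use $\|\cdot\|_s\le\|\cdot\|_+$ for the other. This gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $R=2C_0\|G_0\|_\cB$, where $G_0(\xi)=\|\widehat{g_0}(\xi)\|_0$. By Lemma \ref{algebra} and Plancherel's theorem, $R\approx\|g_0\|_{\Bes}$. Choose $\varepsilon_0$ so that $16C_0C_1e^TR\le1$.

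For $h\in X$, let $\Phi(h)$ be the solution of \eqref{lin}, at almost every $\xi$, with datum $\widehat{g_0}(\xi)$ and source $Eh+Q(h,h)$. Take the $\cB$ norm in \eqref{linest} and apply Lemmas \ref{EQ} and \ref{algebra}. If $\|h\|_X,\|h'\|_X\le R$, we find
\begin{gather*}
\|\Phi(h)\|_X\le\frac R2+\frac R4+4C_0C_1e^TR^2\le R,\\
\|\Phi(h)-\Phi(h')\|_X\le\Big(\frac14+8C_0C_1e^TR\Big)\|h-h'\|_X\le\frac34\|h-h'\|_X .
\end{gather*}
So $\Phi$ has a fixed point $h$ with $\|h\|_X\le R$, and $h$ solves \eqref{conj}.

Define $g$ by \eqref{ansatz}. Then \eqref{system} holds for almost every $\xi$, and $\|\hat g(t,\xi)\|_0\le e^T[h](\xi)$ with $[h]\in L^1\cap L^2$. We may thus invert the Fourier transform in \eqref{system}, and $g$ is a weak solution (see Section \ref{S5-2}). It is real if $g_0$ is real, because $\Phi$ then preserves the symmetry $h(t,-\xi)=\overline{h(t,\xi)}$.
\end{proof}

\subsection{The linear equation}
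The gain in $\xi$ comes from a truncation of the identity $[\frac v2+\partial_v,v]=1$. For a real number $N\ge1$, let
\[
\chi_n=\max\Big\{1-\frac nN,\,0\Big\},\qquad (Mu)_n=\sqrt{n+1}\,\chi_{n+1}u_{n+1}.
\]
Both $Mu$ and $M^*u$ are supported in $n<N$. Since $\sqrt n\chi_n\le\sqrt N$, and consecutive weights differ by a factor at most $2$, both $M$ and $M^*$ have norm at most $\sqrt{2N}$ with respect to each of $\|\cdot\|_0$, $\|\cdot\|_s$ and $\|\cdot\|_+$. We write $(u,w)=\sum u_n\overline{w_n}$.

\begin{lemma}\label{comm}
For every finitely supported sequence $u$,
\[
\big|([M,v]u,u)-\|u\|_0^2\big|\le12N^{-s}\|u\|_s^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{v}, $([M,v]u)_n-u_n=\kappa_nu_n+\kappa_n'u_{n+2}$, where
\[
\kappa_n=(\chi_{n+1}-1)+n(\chi_{n+1}-\chi_n),\qquad \kappa_n'=\sqrt{(n+1)(n+2)}\,(\chi_{n+1}-\chi_{n+2}).
\]
If $n<N$, then $|\kappa_n|+|\kappa_n'|\le3(n+1)/N\le6$, because $\chi_0=1$ and $|\chi_{j+1}-\chi_j|\le1/N$. If $n\ge N$, then $|\kappa_n|+|\kappa_n'|=1$. In both cases
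\[
|\kappa_n|+|\kappa_n'|\le6\min\Big\{1,\frac{n+1}N\Big\}\le6N^{-s}(n+1)^s,
\]
and Cauchy-Schwarz concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
\emph{Step 1. The estimate in finite dimension.}
Put $N=|\xi|^{2/(2s+1)}$, so that
\[
N^s=|\xi|N^{-1/2}=|\xi|^b .
\]
For an integer $m\ge N$, let $P_m$ be the projection onto the modes $n\le m$. Let $u=u^{(m)}$ solve the linear system of ordinary differential equations, in the range of $P_m$,
\[
\partial_tu+i\xi P_mvu=F:=P_mf-(1+\cK)u,\qquad u(0)=P_mu^0 .
\]
Take the real part of the scalar product with $u$. Since $v$ is symmetric, Lemma \ref{coeff} gives
\begin{equation}\label{basic}
\sup_t\|u\|_0^2+\int_0^T\|u\|_s^2\,dt\lesssim D:=\|u^0\|_0^2+\int_0^T\|f\|_-\|u\|_+\,dt .
\end{equation}
We claim that also
\begin{equation}\label{gain}
|\xi|^b\int_0^T\|u\|_0^2\,dt\lesssim D .
\end{equation}
For $|\xi|\le1$ this is contained in \eqref{basic}. Let $|\xi|>1$. As $P_m$ fixes $Mu$ and $M^*u$,
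\[
\frac d{dt}(Mu,u)=-i\xi([M,v]u,u)+(F,M^*u)+(Mu,F).
\]
The bounds on $M$ and $M^*$ and Lemma \ref{coeff} yield
\[
|(Mu,u)|\lesssim\sqrt N\|u\|_0^2,\qquad |(F,M^*u)|+|(Mu,F)|\lesssim\sqrt N\big(\|f\|_-\|u\|_++\|u\|_s^2\big).
\]
Integrating in time, dividing by $\sqrt N$ and using \eqref{basic}, we get
\[
N^s\Big|\int_0^T([M,v]u,u)\,dt\Big|\lesssim D .
\]
Now Lemma \ref{comm} and \eqref{basic} give \eqref{gain}.

Adding \eqref{basic} and \eqref{gain}, we obtain $[u]^2\lesssim D\le\|u^0\|_0^2+[f]_*[u]$. So \eqref{linest} holds for $u^{(m)}$, uniformly in $m$.

\emph{Step 2. Existence.}
For each $n$, Step 1 and the equation bound $u_n^{(m)}$ in $H^1(0,T)$. Along a subsequence, every component therefore converges uniformly on $[0,T]$. Each equation of \eqref{lin} involves at most three components, so the limit solves \eqref{lin}. It satisfies \eqref{linest} by Fatou's lemma.

\emph{Step 3. Uniqueness.}
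Let $u\in L^2(0,T;\ell^2)$ solve \eqref{lin} with zero data. The scalar product with $P_mu$ and \eqref{v} give
\[
\|P_mu(t)\|_0^2\le2|\xi|\sqrt{m+1}\,I_m,\qquad I_m=\int_0^T|u_mu_{m+1}|\,dt .
\]
Since $\sum I_m<\infty$, we have $\liminf\sqrt{m+1}\,I_m=0$. Hence $u=0$. It follows that the whole sequence $u^{(m)}$ converges in Step 2, which proves the measurability in $\xi$.
\end{proof}

\section{Gelfand-Shilov and Gevrey regularizing effect}\label{S4}

It remains to read the estimates of Theorem \ref{main} from \eqref{ansatz}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $g$ and $h$ be given by Theorem \ref{existence}. By Lemma \ref{algebra},
\begin{equation}\label{major}
\sum_{p\ge-1}2^{p/2}\big\|\varphi_p[h]\big\|_{L^2}\lesssim\|g_0\|_{\Bes}.
\end{equation}
Since $|\hat g_n|\le e^T|h_n|$, Plancherel's theorem gives
\[
\|\Delta_pg\|_{L^\infty(0,T;L^2_{x,v})}+\|\Delta_p\cH^{s/2}g\|_{L^2(0,T;L^2_{x,v})}\lesssim e^T\big\|\varphi_p[h]\big\|_{L^2},
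\]
and \eqref{energy} follows.

Next let $0<t\le T$, $\tau=ct/2\le1$ and $m=k+l$. From $(n+m)^a\le n^a+m$ we get
\[
e^{-ct\omega_n(\xi)}\le e^{-\tau n^a}e^{-\tau|\xi|^b}\le e^me^{-\tau(n+m)^a}e^{-\tau|\xi|^b}.
\]
The inequality $y^j\le j!\,e^y$, applied to $y=2a\tau(n+m)^a$ and to $y=b\tau|\xi|^b$, gives
\[
(n+m)^{m/2}e^{-\tau(n+m)^a}\le\Big(\frac{m!}{(2a\tau)^m}\Big)^{\frac1{2a}},\qquad
|\xi|^qe^{-\tau|\xi|^b}\le\Big(\frac{q!}{(b\tau)^q}\Big)^{\frac1b}.
\]
Combine these bounds with \eqref{ansatz}, with \eqref{words} below, and with $m!\le2^mk!\,l!$. For almost every $\xi$ we obtain
\[
|\xi|^q\|v^k\partial_v^l\hat g(t,\xi)\|_{L^2_v}\le e^T(2e)^m\Big(\frac{2^mk!\,l!}{(act)^m}\Big)^{\frac1{2a}}\Big(\frac{2^qq!}{(bct)^q}\Big)^{\frac1b}[h](\xi).
\]
As $\frac1{2a}=\sigma$ and $\frac1b=\frac{2s+1}{2s}$, Plancherel's theorem and \eqref{major} prove \eqref{smooth}.

We have $\sigma<\sigma_0$, because $(4s+1)(s+1)<(3s+1)(2s+1)$. So \eqref{smooth0} follows from \eqref{smooth} and
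\[
t^{-\sigma m}\le(1+T)^{(\sigma_0-\sigma)m+2\sigma_0+\delta}\,t^{-\sigma_0(m+2)-\delta}.
\]

Finally, by \eqref{smooth}, $g$ is locally bounded on $(0,T]$ with values in $H^\infty(\R_x;\mathcal S(\R_v))$. The operators $v\partial_x$, $\cK$ and $\Gamma$ act continuously on this space, by Lemma \ref{coeff}, Corollary \ref{bilinear} and Leibniz's rule. The equation then shows that $g$ is smooth in $t$ as well.
\end{proof}

\begin{remark}
The same estimates give uniqueness among small solutions. Let $g,g'$ be weak solutions with the same datum, for which the left side of \eqref{energy} is at most $\varepsilon$. Put $w=e^{-t}(g-g')$ and
\[
W=\|w\|_{L^\infty(0,T;L^2_{x,v})}+\|\cH^{s/2}w\|_{L^2(0,T;L^2_{x,v})}.
\]
Then $\hat w$ solves \eqref{lin} with zero datum, the source being the Fourier transform of $\Gamma(g,w)+\Gamma(w,g')$. Take the $L^2_\xi$ norm in \eqref{linest}, and use Corollary \ref{bilinear} with $r=s$ and Bernstein's inequality $\|\Delta_pg\|_{L^\infty_xL^2_v}\lesssim2^{p/2}\|\Delta_pg\|_{L^2_{x,v}}$. This gives $W\lesssim\varepsilon W$, so $g=g'$ if $\varepsilon$ is small. In particular, for small enough data our solution is the one of \cite{CLXX}.
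\end{remark}

\section{Appendix}\label{S5}

\subsection{Hermite functions}\label{S5-1}
Let $A_\pm=\frac v2\mp\partial_v$ and $e_n=(n!)^{-1/2}A_+^n\sqrt\mu$. The $e_n$ form an orthonormal basis of $L^2(\R)$, and
\[
A_+e_n=\sqrt{n+1}\,e_{n+1},\qquad A_-e_n=\sqrt n\,e_{n-1},\qquad \cH e_n=\Big(n+\frac12\Big)e_n .
\]
Also $v=A_++A_-$, which is \eqref{v}, and $2\partial_v=A_--A_+$. Hence, for $m=k+l$, the operator $v^k\partial_v^l$ is a combination of $2^m$ products of $m$ factors $A_\pm$, with coefficients of modulus at most $1$. Each product shifts the index $n$ by a fixed amount and multiplies by a number between $0$ and $(n+m)^{m/2}$. Therefore, with $0^0=1$,
\begin{equation}\label{words}
\|v^k\partial_v^lu\|_{L^2_v}\le2^m\Big(\sum_{n\ge0}(n+m)^m|u_n|^2\Big)^{1/2}.
\end{equation}

\subsection{The Kac collision operator and weak solutions}\label{S5-2}
We reproduce the computation of \cite[Lemma 2.1]{LMPX2}. Let $\mathcal F$ be the Fourier transform in $v$. Since $v=v'\cos\theta+v_*'\sin\theta$, a rotation of the variables gives Bobylev's formula for Schwartz functions,
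\[
\mathcal FK(f,g)(\zeta)=\mathrm{p.v.}\int_{|\theta|\le\frac\pi4}\beta(\theta)\big(\mathcal Ff(\zeta\sin\theta)\,\mathcal Fg(\zeta\cos\theta)-\mathcal Ff(0)\,\mathcal Fg(\zeta)\big)\,d\theta .
\]
From $\sqrt\mu A_+u=-\partial_v(\sqrt\mu u)$ we get $\mathcal F(\sqrt\mu e_n)(\zeta)=(n!)^{-1/2}(-i\zeta)^ne^{-\zeta^2/2}$. Substitution yields $\Gamma(e_k,e_l)=\alpha_{k,l}e_{k+l}$, with $\alpha_{k,l}$ as in \eqref{alpha}. For odd $k$ the integrand is odd in $\theta$, and $\alpha_{k,l}=0$.

For $\phi\in\mathcal S(\R)$, the same rotation gives
\begin{gather*}
\int_\R\Gamma(f,g)\phi\,dv=\iint_{\R^2}f(v_*)g(v)\Psi_\phi(v,v_*)\,dv\,dv_*,\\
\Psi_\phi=\mathrm{p.v.}\int_{|\theta|\le\frac\pi4}\beta(\theta)\big(\sqrt\mu(v_*')\phi(v')-\sqrt\mu(v_*)\phi(v)\big)\,d\theta .
\end{gather*}
By Taylor's formula of order two in $\theta$, the map $\phi\mapsto\Psi_\phi$ is continuous from $\mathcal S(\R)$ to $L^2(\R^2)$. This defines $\Gamma(f,g)\in\mathcal S'(\R)$ for all $f,g\in L^2(\R)$, and \eqref{hermite} follows by density.

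A \emph{weak solution} of \eqref{kac} is a function $g\in L^\infty(0,T;L^2_{x,v})$ such that
\[
\int_0^T\Big(\big\langle g,-\partial_t\phi-v\partial_x\phi+\cK\phi\big\rangle-\big\langle\Gamma(g,g),\phi\big\rangle\Big)dt=\langle g_0,\phi|_{t=0}\rangle
\]
for every $\phi\in\mathcal S(\R^3_{t,x,v})$ vanishing for $t\ge T$. The brackets denote the duality in $(x,v)$. Every term is continuous in $\phi$, and the Hermite expansion of $\phi$ in $v$ converges in $\mathcal S$. It therefore suffices to take $\phi=\psi(t,x)e_n(v)$, and the resulting equations are the inverse Fourier transform of \eqref{system}.

\subsection{The Besov norm on the Fourier side}\label{S5-3}

\begin{proof}[Proof of Lemma \ref{algebra}]
The function $\varphi_p$ is supported in $\Omega_{p-1}$ and vanishes on $\Omega_{p+3}$. Thus
\[
\|\varphi_pF\|_{L^2}\le\|F\|_{L^2(\Omega_{p-1})},\qquad \|F\|_{L^2(\Omega_j)}\le\sum_{p\ge\max\{j-2,-1\}}\|\varphi_pF\|_{L^2}.
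\]
Summing, and using $\sum_{j\le p+2}2^{j/2}\lesssim2^{p/2}$, we obtain the equivalence of the norms.

Since $\Omega_0=\R$, we have $\|F\|_{L^2}\le\|F\|_\cB$. For $j\ge0$ the set $\Omega_j\setminus\Omega_{j+1}$ has measure $2^{j+1}$, so Cauchy-Schwarz gives $\|F\|_{L^1}\le\sqrt2\|F\|_\cB$.

If $\xi\in\Omega_j$, then for every $\eta$ one of $\eta$ and $\xi-\eta$ lies in $\Omega_{j-1}$. By Young's inequality,
\[
\|F*G\|_{L^2(\Omega_j)}\le\|F\|_{L^1}\|G\|_{L^2(\Omega_{j-1})}+\|G\|_{L^1}\|F\|_{L^2(\Omega_{j-1})}.
\]
Multiplying by $2^{j/2}$ and summing over $j$ gives $\|F*G\|_\cB\le4\|F\|_\cB\|G\|_\cB$.
\end{proof}

\end{document}
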